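\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ush}{\operatorname{ush}}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\dt}{\,\mathrm{d}t}

\title{The $L_\infty$-algebra of a symplectic manifold by transgression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the theorem of Janssens, Ryvkin and Vizman that explicit brackets make the truncated canonical complex of a symplectic manifold into an $L_\infty$-algebra. All brackets are read off from one transgression formula, and their coefficients are values of Euler's Beta integral.
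\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the main result of \cite{JRV21}, where Janssens, Ryvkin and Vizman lift the Lie algebra $\Omega^1(M)/\delta\Omega^2(M)$ of a symplectic manifold $(M,\omega)$ to an $L_\infty$-algebra on the complex $(\Omega^{\geq 1}(M),\delta)$. Their proof first compares two differentials of the antisymmetrized expressions $f_1\,df_2\wedge\dots\wedge df_k$, term by term. It then corrects the discrepancy by an Ansatz in the Lefschetz operators $L$ and $\Lambda$, commutes $\delta$ through the Ansatz, and verifies two recursions for the coefficients. We know of no other proof; \cite{JRV21} refers to the thesis \cite{vH20} for an expanded account.\\

The proof below needs none of these steps. In any differential graded commutative algebra, an odd element $\theta$ satisfies
\[
D\int_0^1\theta\, e^{tD\theta}\dt=e^{D\theta}-1 .
\]
We take for $\theta$ the cochain $f\mapsto -f$ on $C^\infty(M)$, and we apply the operator $e^{-L}e^{\Lambda}$, which converts $d$ into $\delta$. The brackets of \cite{JRV21} are components of the resulting integral. Their $L_\infty$-identities hold because the right hand side has no terms of the relevant bidegrees.\\

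The tools are known. The displayed identity is the abelian case of the transgression formula of Chern and Simons \cite{CS74}. The Chevalley--Eilenberg--de Rham double complex was used for homotopy moment maps in \cite{FLZ15, RW15}, and its product in \cite{SZ16}. Viewing the brackets as a cocycle is already suggested in \cite[Remark 4.2]{JRV21}. The operator $e^{-L}e^\Lambda$ is a real variant of Cavalcanti's $e^{i\omega}e^{\Lambda/2i}$ \cite{Cav05}, and conjugation of $d$ by $e^\Lambda$ appears in \cite{DSV15}. What we add is that these tools together produce the brackets and their identities at once.\\

Sections \ref{sec:ext} and \ref{sec:linf} fix conventions and reduce the problem to finding a chain map. Section \ref{sec:main} proves Theorem \ref{thm:main}, without using any result of \cite{JRV21}. In Section \ref{sec:poisson} we note that omitting the factor $e^{-L}$ gives a natural $L_\infty$-algebra for every Poisson manifold, on a larger complex.

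\section{The central extension of the Hamiltonian vector fields}\label{sec:ext}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, not necessarily compact. Our conventions are $\iota_{X_f}\omega=-df$ and $\{f,g\}=\omega(X_f,X_g)=X_fg$. We write $L=\omega\wedge$, and $\Lambda$ for contraction with the Poisson bivector. Thus $\Lambda$ is $C^\infty(M)$-linear and
\begin{equation}\label{eq:Lambda}
\Lambda(df_1\wedge\dots\wedge df_m)=\sum_{i<j}(-1)^{i+j+1}\{f_i,f_j\}\,df_1\wedge\dots\widehat{df_i}\dots\widehat{df_j}\dots\wedge df_m .
\end{equation}
The Koszul differential is $\delta=\Lambda d-d\Lambda$, and $(\Omega(M),\delta)$ is the canonical complex \cite{Kos85, Bry88}. The object to be lifted is $\Omega^1(M)/\delta\Omega^2(M)$ with the bracket
\begin{equation}\label{eq:bracket}
[[\alpha],[\beta]]=[\delta\alpha\cdot d\delta\beta].
\end{equation}
For compact connected $M$, Janssens and Vizman \cite{JV16} identified it as the universal central extension of the Lie algebra of Hamiltonian vector fields. We will not need this fact.

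\section{$L_\infty$-algebras}\label{sec:linf}

\subsection{Grounded $L_\infty$-algebras}

\begin{Definition}[\cite{LS93}]
An \emph{$L_\infty$-algebra} consists of a graded vector space $\LL$ and graded skew-symmetric $k$-linear brackets $l_k$ of degree $2-k$, for $k\geq1$, such that for every $N\geq 1$
\begin{equation}\label{eq:linf}
\sum_{i+j=N+1}(-1)^{i(j+1)}\sum_{\sigma\in\ush(i,N-i)}\sgn(\sigma)\,\epsilon(\sigma)\,
l_j\big(l_i(x_{\sigma(1)},\dots,x_{\sigma(i)}),x_{\sigma(i+1)},\dots,x_{\sigma(N)}\big)=0 .
\end{equation}
Here $\ush$ stands for unshuffles and $\epsilon$ for the Koszul sign. A \emph{strict $L_\infty$-morphism} is a linear map of degree zero that preserves all brackets.
\end{Definition}

As in \cite{RW15, JRV21}, we call $\LL$ \emph{grounded} if it lives in degrees $\leq0$, and each $l_k$ with $k\geq2$ vanishes as soon as one argument has negative degree or lies in the image of $l_1$.

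\subsection{Grounded $L_\infty$-algebras from chain maps}

For a Lie algebra $(\g,\{\cdot,\cdot\})$ and a linear map $c$ on $\wedge^k\g$, the Chevalley--Eilenberg differential is
\[
(\partial c)(f_1,\dots,f_{k+1})=\sum_{i<j}(-1)^{i+j}c(\{f_i,f_j\},f_1,\dots,\widehat{f_i},\dots,\widehat{f_j},\dots,f_{k+1}).
\]
The following formal reduction is standard (compare \cite{BFLS98}), and \cite{JRV21} starts from it as well.

\begin{Lemma}\label{lem:reduction}
Let $\dots\to C_2\to C_1\to C_0=\g$ be a complex with differential $\delta$. Suppose that $c_k\colon\wedge^k\g\to C_{k-1}$ satisfy $c_1=-\mathrm{id}$ and $\delta c_{k+1}=\partial c_k$ for all $k\geq1$. Put $\LL_{-i}=C_{i+1}$ for $i\geq 0$, let $l_1$ be $\delta$ in negative degrees and zero on $\LL_0$, and for $k\geq2$ let
\[
l_k(x_1,\dots,x_k)=c_k(\delta x_1,\dots,\delta x_k)\qquad\text{if all }x_i\in \LL_0,
\]
and $l_k=0$ on other homogeneous arguments. Then $\LL$ is a grounded $L_\infty$-algebra. Moreover, $l_2$ induces a Lie bracket on $C_1/\delta C_2$, and the projection $\LL\to C_1/\delta C_2$ is a strict $L_\infty$-morphism.
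\end{Lemma}

\begin{proof}
Since $\delta^2=0$, every bracket vanishes on the image of $l_1$. So a term of \eqref{eq:linf} can be nonzero only if all arguments lie in $\LL_0$, $N\geq 3$, and $i\in\{2,N\}$. The hypothesis for $k=1$ gives $\delta l_2(x,y)=\{\delta x,\delta y\}$, so these terms add up to
\[
(\delta c_N-\partial c_{N-1})(\delta x_1,\dots,\delta x_N)=0.
\]
The bracket $l_2$ descends to $C_1/\delta C_2$, where the case $N=3$ is the Jacobi identity. The projection preserves $l_2$ and annihilates the values of all other brackets.
\end{proof}

\section{The $L_\infty$-algebra of a symplectic manifold}\label{sec:main}

From now on $\g$ is $C^\infty(M)$ with the Poisson bracket. For $k\geq1$ let
\[
\Alt(m_k)(f_1,\dots,f_k)=\frac1{k!}\sum_{\sigma\in S_k}\sgn(\sigma)\,f_{\sigma(1)}\,df_{\sigma(2)}\wedge\dots\wedge df_{\sigma(k)},
\]
and define $\tilde l_k\colon\wedge^k\g\to\Omega^{k-1}(M)$ by the formula of \cite{JRV21},
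\begin{equation}\label{eq:ltilde}
\tilde l_k=(-1)^k\sum_{0\leq 2j\leq k-1}\frac{(k-j-1)!}{(k-1)!\,j!}\,L^j\Lambda^j\Alt(m_k).
\end{equation}
In view of Lemma \ref{lem:reduction}, our goal is the equation $\delta\tilde l_{k+1}=\partial\tilde l_k$.

\subsection{From the de Rham differential to the Koszul differential}

The commutation relations in the next lemma are classical \cite{Kos85, Yan96}. The exponentials are finite sums, because $L$ and $\Lambda$ are nilpotent.

\begin{Lemma}\label{lem:W}
We have $[\Lambda,\delta]=0$ and $[L,\delta]=d$. The operator $W=e^{-L}e^{\Lambda}$ satisfies $Wd=\delta W$.
\end{Lemma}

\begin{proof}
In Darboux coordinates $x^r$ we have $d=\sum_r dx^r\wedge\nabla_r$, where $\nabla_r$ differentiates the coefficients of a form and commutes with $L$ and $\Lambda$. By \eqref{eq:Lambda}, $[\Lambda,df\wedge]=\iota_{X_f}$, so $\delta=\sum_r\iota_{X_{x^r}}\nabla_r$. The two relations now follow from $[\Lambda,\iota_{X_f}]=0$ and $[L,\iota_{X_f}]=df\wedge$. Together with $[\Lambda,d]=\delta$ and $[L,d]=0$, they give
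\[
e^{\Lambda}d\,e^{-\Lambda}=d+\delta=e^{L}\delta\, e^{-L}.\qedhere
\]
\end{proof}

\subsection{The algebra of cochains}

Let $\A^{k,p}=\Hom(\wedge^k\g,\Omega^p(M))$ and $\A=\prod_{k,p\geq0}\A^{k,p}$. Operators on forms act on the values of a cochain, and therefore commute with $\partial$. We give $c\in\A^{k,p}$ the degree $|c|=k+p$. Then $\A$ is a differential graded commutative algebra, namely the Chevalley--Eilenberg algebra of $\g$ with coefficients in $(\Omega(M),d)$ and trivial action. We place the Koszul signs as follows: $Dc=dc+(-1)^{|c|}\partial c$ and, for $c'\in\A^{k',p'}$,
\[
(cc')(f_1,\dots,f_{k+k'})=(-1)^{k|c'|}\sum_{\sigma\in\ush(k,k')}\sgn(\sigma)\,c(f_{\sigma(1)},\dots,f_{\sigma(k)})\wedge c'(f_{\sigma(k+1)},\dots,f_{\sigma(k+k')}).
\]
The sign in front is $+1$ whenever $c'$ is even. The operator $L$ is multiplication by $\omega\in\A^{0,2}$, and $\Lambda$ commutes with multiplication by function-valued cochains. All series below are finite in each bidegree.

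Consider the odd cochain $\theta\in\A^{1,0}$ and the even cochains $a=d\theta\in\A^{1,1}$ and $b=\partial\theta\in\A^{2,0}$ given by
\[
\theta(f)=-f,\qquad a(f)=-df,\qquad b(f,g)=\{f,g\}.
\]
Then $D\theta=a-b$. By the definition of the product,
\begin{equation}\label{eq:powers}
\frac{a^m}{m!}(f_1,\dots,f_m)=(-1)^m\,df_1\wedge\dots\wedge df_m,\qquad
\theta a^{k-1}=(-1)^k\,k!\,\Alt(m_k).
\end{equation}
In this notation, formula \eqref{eq:Lambda} says that
\begin{equation}\label{eq:Lambdaa}
\Lambda\frac{a^m}{m!}=b\,\frac{a^{m-2}}{(m-2)!}\quad(m\geq2),\qquad\text{that is,}\qquad \Lambda e^{ta}=t^2b\,e^{ta}.
\end{equation}
Substituting \eqref{eq:powers} and \eqref{eq:Lambdaa} into \eqref{eq:ltilde}, we get
\begin{equation}\label{eq:lpoly}
\tilde l_k=\sum_{m+2j=k-1}\frac{(m+j)!}{k!\,m!\,j!}\;\theta\,a^m\omega^jb^j .
\end{equation}

\subsection{The transgression formula}

\begin{Proposition}\label{prop:key}
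For all $k\geq1$ we have $\delta\tilde l_{k+1}=\partial\tilde l_k$.
\end{Proposition}

\begin{proof}
Let $\Phi=\int_0^1\theta\,e^{tD\theta}\dt$. Since $\Phi$ is odd and $D\theta$ is closed,
\begin{equation}\label{eq:CS}
(d-\partial)\Phi=D\Phi=\int_0^1D\theta\;e^{tD\theta}\dt=e^{D\theta}-1 .
\end{equation}
By \eqref{eq:Lambdaa} we have $e^\Lambda e^{ta}=e^{t^2b}e^{ta}$, and hence
\begin{equation}\label{eq:gauss}
e^{\Lambda}e^{tD\theta}=e^{ta-t(1-t)b}.
\end{equation}
So applying $W$ to \eqref{eq:CS} gives, by Lemma \ref{lem:W},
\begin{equation}\label{eq:master}
(\delta-\partial)\Psi=e^{-\omega}(e^{a}-1),\qquad\text{where}\quad
\Psi=W\Phi=\int_0^1\theta\,e^{-\omega+ta-t(1-t)b}\dt .
\end{equation}
The monomial $\theta a^m\omega^ib^j$ has bidegree $(m+2j+1,\,m+2i)$. It lies in $\A^{k,k-1}$ when $i=j$ and $m+2j=k-1$, and its coefficient in the expansion of $\Psi$ is then
\[
\frac1{m!\,j!\,j!}\int_0^1t^{m+j}(1-t)^j\dt=\frac{(m+j)!}{k!\,m!\,j!}.
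\]
By \eqref{eq:lpoly}, the component of $\Psi$ in $\A^{k,k-1}$ is $\tilde l_k$. The component of $(\delta-\partial)\Psi$ in $\A^{k+1,k-1}$ is therefore $\delta\tilde l_{k+1}-\partial\tilde l_k$. It vanishes by \eqref{eq:master}, because $e^{-\omega}(e^a-1)$ involves only the monomials $a^m\omega^i$, of bidegree $(m,m+2i)$.
\end{proof}

We arrive at the main theorem of \cite{JRV21}.

\begin{Theorem}[{\cite[Theorem 4.7]{JRV21}}]\label{thm:main}
For every symplectic manifold $(M,\omega)$ of dimension $2n$, the complex
\[
\Omega^{2n}(M)\stackrel{\delta}{\longrightarrow}\dots\stackrel{\delta}{\longrightarrow}\Omega^2(M)\stackrel{\delta}{\longrightarrow}\Omega^1(M),
\]
graded by $\LL_{-i}=\Omega^{i+1}(M)$, is a grounded $L_\infty$-algebra with $l_1=\delta$ and
\[
l_k(\alpha_1,\dots,\alpha_k)=(-1)^k\sum_{0\leq 2j\leq k-1}\frac{(k-j-1)!}{(k-1)!\,j!}\,L^j\Lambda^j\Alt(m_k)(\delta\alpha_1,\dots,\delta\alpha_k)
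\]
for $2\leq k\leq 2n+1$ and $\alpha_1,\dots,\alpha_k\in\Omega^1(M)$, all other brackets being zero. The natural projection onto $\Omega^1(M)/\delta\Omega^2(M)$, equipped with the bracket \eqref{eq:bracket}, is a strict $L_\infty$-morphism.
\end{Theorem}

\begin{proof}
We have $\tilde l_1=-\mathrm{id}$, and $\tilde l_k=0$ for $k>2n+1$ by degree. By Proposition \ref{prop:key}, Lemma \ref{lem:reduction} applies to $C_p=\Omega^p(M)$ and $c_k=\tilde l_k$. The induced bracket on the quotient is \eqref{eq:bracket}, since $[L,\delta]=d$ gives
\[
\tilde l_2(f,g)=f\,dg-\tfrac12 d(fg)=f\,dg+\tfrac12\delta(fg\,\omega).\qedhere
\]
\end{proof}

\section{Poisson manifolds}\label{sec:poisson}

The symplectic form entered the construction only through the factor $e^{-L}$. We record what remains without it.

Let $(M,\pi)$ be a Poisson manifold, and define $\Lambda$ and $\delta$ as before. Koszul's relation $[\Lambda,\delta]=0$ still holds \cite{Kos85}, so that $e^\Lambda d=(d+\delta)e^\Lambda$; see also \cite[Section 3]{DSV15}. The \emph{cyclic complex} is
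\[
C_p=\Omega^p(M)\oplus\Omega^{p-2}(M)\oplus\cdots\qquad(p\geq0).
\]
Its differential $\bar\delta\colon C_p\to C_{p-1}$ applies $d+\delta$ and discards the component in $\Omega^{p+1}(M)$.

\begin{Proposition}\label{prop:poisson}
For every Poisson manifold, the maps $c_k\colon\wedge^k\g\to C_{k-1}$ given by
\[
c_k=(-1)^k\sum_{0\leq 2j\leq k-1}(-1)^j\frac{(k-j-1)!}{(k-1)!}\,\Lambda^j\Alt(m_k)
\]
satisfy $\bar\delta c_{k+1}=\partial c_k$. They make $C_{\geq1}$ into a grounded $L_\infty$-algebra, which projects onto the Lie algebra $\Omega^1(M)/(\delta\Omega^2(M)+d\Omega^0(M))$ with the bracket \eqref{eq:bracket}. Pullback along a Poisson map is a strict $L_\infty$-morphism.
\end{Proposition}

\begin{proof}
Equations \eqref{eq:powers}, \eqref{eq:Lambdaa}, \eqref{eq:CS} and \eqref{eq:gauss} use only the Poisson bracket. Applying $e^\Lambda$ to \eqref{eq:CS} gives
\[
(d+\delta-\partial)\int_0^1\theta\,e^{ta-t(1-t)b}\dt=e^a-1 .
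\]
The part of the integral with $k$ arguments is $\sum_{m+2j=k-1}(-1)^j\frac{(m+j)!}{k!\,m!}\,\theta a^mb^j$, which equals $c_k$ by \eqref{eq:powers} and \eqref{eq:Lambdaa}. Thus $(d+\delta)c_{k+1}-\partial c_k=a^{k+1}/(k+1)!$. The right hand side takes values in $\Omega^{k+1}(M)$, the component discarded by $\bar\delta$, so $\bar\delta c_{k+1}=\partial c_k$. Now apply Lemma \ref{lem:reduction}, noting that $\bar\delta C_2=\delta\Omega^2(M)+d\Omega^0(M)$ and $c_2(f,g)=f\,dg-\frac12d(fg)$. Finally, pullback along a Poisson map commutes with $d$, $\Lambda$ and products, hence with all brackets.
\end{proof}

\begin{Remark}
In \cite[Section 5]{JRV21}, non-canonical brackets are obtained on the canonical complex of a Poisson manifold when an obstruction vanishes. Proposition \ref{prop:poisson} needs no hypothesis and no choices, but it uses a different complex. It does not decide which Poisson manifolds carry natural brackets on the canonical complex itself.
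\end{Remark}

\begin{thebibliography}{BFLS98}

\bibitem[BFLS98]{BFLS98}
G.~Barnich, R.~Fulp, T.~Lada, and J.~Stasheff.
\newblock The sh Lie structure of Poisson brackets in field theory.
\newblock {\em Commun. Math. Phys.}, 191(3):585--601, 1998.

\bibitem[Bry88]{Bry88}
J.-L. Brylinski.
\newblock A differential complex for Poisson manifolds.
\newblock {\em J. Differ. Geom.}, 28(1):93--114, 1988.

\bibitem[Cav05]{Cav05}
G.~R. Cavalcanti.
\newblock {\em New aspects of the $dd^c$-lemma}.
\newblock D.Phil. thesis, Oxford. arXiv:math/0501406, 2005.

\bibitem[CS74]{CS74}
S.-S. Chern and J.~Simons.
\newblock Characteristic forms and geometric invariants.
\newblock {\em Ann. of Math. (2)}, 99:48--69, 1974.

\bibitem[DSV15]{DSV15}
V.~Dotsenko, S.~Shadrin, and B.~Vallette.
\newblock De Rham cohomology and homotopy Frobenius manifolds.
\newblock {\em J. Eur. Math. Soc.}, 17:535--547, 2015. arXiv:1203.5077.

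\bibitem[FLZ15]{FLZ15}
Y.~Fr\'egier, C.~Laurent-Gengoux, and M.~Zambon.
\newblock A cohomological framework for homotopy moment maps.
\newblock {\em J. Geom. Phys.}, 97:119--132, 2015. arXiv:1409.3142.

\bibitem[JRV21]{JRV21}
B.~Janssens, L.~Ryvkin, and C.~Vizman.
\newblock The $L_\infty$-algebra of a symplectic manifold.
\newblock {\em Pacific J. Math.}, 314(1):81--98, 2021. Numbering follows arXiv:2012.03836.

\bibitem[JV16]{JV16}
B.~Janssens and C.~Vizman.
\newblock Universal central extension of the Lie algebra of Hamiltonian vector fields.
\newblock {\em Int. Math. Res. Not. IMRN}, (16):4996--5047, 2016.

\bibitem[Kos85]{Kos85}
J.-L. Koszul.
\newblock Crochet de Schouten--Nijenhuis et cohomologie.
\newblock In {\em \'Elie Cartan et les math\'ematiques d'aujourd'hui}, Ast\'erisque, hors s\'erie, 257--271, 1985.

\bibitem[LS93]{LS93}
T.~Lada and J.~Stasheff.
\newblock Introduction to sh Lie algebras for physicists.
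\newblock {\em Int. J. Theor. Phys.}, 32(7):1087--1103, 1993.

\bibitem[RW15]{RW15}
L.~Ryvkin and T.~Wurzbacher.
\newblock Existence and unicity of co-moments in multisymplectic geometry.
\newblock {\em Differential Geom. Appl.}, 41:1--11, 2015.

\bibitem[SZ16]{SZ16}
C.~S. Shahbazi and M.~Zambon.
\newblock Products of multisymplectic manifolds and homotopy moment maps.
\newblock {\em J. Lie Theory}, 26, 2016. arXiv:1504.08194.

\bibitem[vH20]{vH20}
K.~van Helden.
\newblock {\em Examples of L-infinity-algebras in n-plectic and Poisson geometry}.
\newblock MSc thesis, Leiden, 2020.

\bibitem[Yan96]{Yan96}
D.~Yan.
\newblock Hodge structure on symplectic manifolds.
\newblock {\em Adv. Math.}, 120(1):143--154, 1996.

\end{thebibliography}

\end{document}
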